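\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Maz'ya's cancellation condition and the critical\\ Dirichlet problem with summable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let~$\Phi\colon\R^d\to\R$ be positively homogeneous of the critical order~$d/(d-1)$ and Lipschitz on the unit sphere, and let~$\Omega$ be any bounded open set. We prove that the problem
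$$-\Delta u=\Phi(\nabla u)+f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega$$
has a solution for every~$f\in L_1(\Omega)$, of the same sign as~$f$ when~$f$ has constant sign, if and only if~$\Phi$ has zero mean on the sphere. This is the condition for Maz'ya's~$\Phi$-inequality. No smallness of~$f$ is needed. We also show that every non-zero~$\Phi$ with zero mean acts as an absorption: from a non-negative measure without atoms in the role of~$f$, it removes exactly the part that is singular with respect to the Bessel capacity with parameters~$\big(\frac{2d}{d+1},\frac{d+1}{2}\big)$.
\end{abstract}

\section{Introduction}
Throughout the paper,~$d\geq2$,
\begin{equation}
p=\frac{d}{d-1},\qquad a=p-1=\frac1{d-1},
\end{equation}
and~$\Phi\colon\R^d\to\R$ is positively~$p$-homogeneous and Lipschitz on the unit sphere. Consequently,
\begin{equation}\label{Lip}
|\Phi(\xi)-\Phi(\xi')|\lesssim(|\xi|+|\xi'|)^{a}|\xi-\xi'|.
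\end{equation}
The gradient of a function with summable Laplacian may fail to belong to~$L_p$. Maz'ya~\cite{Maz2010,Maz2018} conjectured that the integral of~$\Phi(\nabla u)$ is nevertheless under control when
\begin{equation}\label{Cancellation}
\int\limits_{S^{d-1}}\Phi(\omega)\,d\sigma(\omega)=0,
\end{equation}
where~$\sigma$ is the surface measure. This was confirmed by Stolyarov.

\begin{Th}[\cite{Sto1}]\label{OldTheorem}
Condition~\eqref{Cancellation} is equivalent to the inequality
\begin{equation}
\Big|\int\limits_{\R^d}\Phi(\nabla u)\Big|\lesssim\|\Delta u\|_{L_1}^p,\qquad u\in C_0^\infty(\R^d).
\end{equation}
\end{Th}

The theory was carried over to smooth domains in~\cite{Sto2}, which is our starting point. Long and Zou~\cite{LZ1,LZ2} treated rough sets and anisotropic dilations, and Ars\'enio~\cite{Ars} applied these ideas to Bourgain--Brezis estimates for Hodge systems. In all these results,~$\Phi$ is evaluated on the solution of a \emph{linear} equation. We ask whether the cancellation survives when~$\Phi(\nabla u)$ is itself a part of the equation:
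\begin{equation}\label{Problem}
-\Delta u=\Phi(\nabla u)+\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Here~$\Omega\subset\R^d$ is a non-empty bounded open set, with no regularity assumed, and~$\mu$ is a summable function or a finite measure on~$\Omega$.

The exponent~$p$ is the threshold of the~$L_1$ theory for such equations. If the nonlinearity has growth of order less than~$p$, all small measures are admissible data, see~\cite[Theorem 3.1]{BGV}. For~$\Phi(\xi)=|\xi|^p$, solvability requires the capacitary condition of Hansson, Maz'ya, and Verbitsky~\cite{HMV}, which fails for some functions of arbitrarily small~$L_1$-norm. From the exponent~$p$ on, the existence theorems known to us either use a sign condition of absorption type or ask for more than summability of the data, see~\cite{BGV,GMP}. We show that~\eqref{Cancellation} restores solvability, and that it does so for large data.

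\begin{Th}\label{MainTheorem}
The following statements are equivalent.
\begin{enumerate}
\item[1)] The function~$\Phi$ satisfies~\eqref{Cancellation}.
\item[2)] For every~$\mu=f\in L_1(\Omega)$, the problem~\eqref{Problem} has a solution, which is non-negative if~$f\geq0$ and non-positive if~$f\leq0$.
\end{enumerate}
Under~\eqref{Cancellation}, the solution we construct lies in~$W^{1,q}_0(\Omega)$ for all~$q<p$. If the integral in~\eqref{Cancellation} is positive, there are~$f\geq0$ of arbitrarily small~$L_1$-norm for which no solution is bounded from below.
\end{Th}

For example, let~$d=2$ and let~$Q$ be a symmetric matrix. The equation $-\Delta u=\scalprod{Q\nabla u}{\nabla u}+f$ is solvable for all summable~$f$ in the above sense exactly when~$Q$ has zero trace.

As in Theorem~\ref{OldTheorem}, one cannot expect a bound for the integral of~$|\Phi(\nabla u)|$, so we must say what a solution is. Let~$\Omega_1$ be the closed~$1$-neighborhood of~$\Omega$, let~$L=\diam\Omega+4$,~$\varsigma=\sigma(S^{d-1})$, and
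\begin{equation}
\gamma(r)=\int\limits_r^L\rho^{1-d}\,d\rho,\qquad\Gamma(x)=\varsigma^{-1}\gamma(|x|),\qquad\text{so that }-\Delta\Gamma=\delta_0.
\end{equation}
A \emph{potential} is a function~$w=\Gamma*\lambda$, where~$\lambda\geq0$ is a finite measure on~$\Omega_1$. It is superharmonic, and non-negative on~$\Omega_1$. A bounded function~$\psi\in H^1_0(\Omega)$ is \emph{$w$-admissible} if it vanishes a.e. on~$\{w>k\}$ for some~$k$. A function~$v$ is \emph{tame} if for every~$\eps>0$ we have~$|v|\leq C_\eps+\Gamma*\lambda_\eps$ a.e. in~$\Omega$, with a constant~$C_\eps$ and a measure~$\lambda_\eps\geq0$ of mass at most~$\eps$. This is a version of the classical notion of quasi-boundedness. The potential of a summable function is tame, whereas that of a delta measure inside~$\Omega$ is not.

\begin{Def}\label{Solution}
A function~$u\in W_0^{1,1}(\Omega)$ solves~\eqref{Problem} if~$v=u-\Gamma*\mu$ is tame and there is a potential~$w=\Gamma*\lambda$,~$\lambda\geq|\mu|$, such that~$|u|\lesssim1+w$, $\nabla u\in L_2(\Omega\cap\{w<k\})$ for all~$k$, and
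\begin{equation}\label{Weak}
\int\limits_\Omega\scalprod{\nabla v}{\nabla\psi}=\int\limits_\Omega\Phi(\nabla u)\,\psi\qquad\text{for all $w$-admissible }\psi.
\end{equation}
\end{Def}
The definition is in the spirit of renormalized solutions~\cite{DMOP}. It implies that~\eqref{Problem} holds in the sense of distributions, with~$\Phi(\nabla u)$ understood as a principal value, see Proposition~\ref{PV}.

Our second theorem concerns measures. Fix a smooth radial probability density~$\varrho$ supported in the unit ball and put~$\varrho_n(x)=n^d\varrho(nx)$. For~$\mu\geq0$, let
\begin{equation}\label{Zdef}
Z=\Big\{y\,\Big|\;\int\limits_0^1\mu(B_r(y))^{\frac2{d-1}}\,\frac{dr}r=\infty\Big\},\qquad\mu_s=\mu|_Z,\quad\mu_c=\mu-\mu_s.
\end{equation}
The integral is the Wolff potential of the Bessel capacity~$\mathcal C$ with smoothness~$\frac{2d}{d+1}$ and summability~$\frac{d+1}2$. By the Hedberg--Wolff theory~\cite[Sections 4.5 and 6.3]{AH}, we have~$\mathcal C(Z)=0$, and~$\mu_c$ vanishes on sets of zero capacity. So~\eqref{Zdef} is the Lebesgue decomposition of~$\mu$ with respect to~$\mathcal C$.

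\begin{Th}\label{MeasureTheorem}
Let~$\Phi\not\equiv0$ satisfy~\eqref{Cancellation} and let~$\mu\geq0$ be a finite measure on~$\Omega$ without atoms. The problems with data~$\mu*\varrho_n$ have solutions~$u_n\in H_0^1\cap L_\infty(\Omega)$. Any such sequence is precompact in~$W_0^{1,q}(\Omega)$,~$q<p$, and each of its limit points solves~\eqref{Problem} with the datum~$\mu_c$.
\end{Th}

Thus~\eqref{Problem} is solvable if~$\mu$ vanishes on the null sets of~$\mathcal C$, and otherwise the singular part of~$\mu$ disappears in the limit. For equations with absorption, such capacities and such a loss of mass go back to Baras and Pierre~\cite{BP} and to Brezis, Marcus, and Ponce~\cite{BMPo}. In our setting the nonlinearity has no sign, and the capacity is the same for all~$\Phi$.

The proof also gives a scale invariant inequality for the nonlinear operator.

\begin{Cor}\label{Apriori}
Let~$d\geq3$ and assume~\eqref{Cancellation}. There is~$c>0$ such that
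\begin{equation}
\|\nabla u\|_{L_{p,\infty}(\R^d)}\lesssim\|\Delta u+\Phi(\nabla u)\|_{L_1(\R^d)}
\end{equation}
for all~$u\in C_0^\infty(\R^d)$ for which the norm on the right is at most~$c$.
\end{Cor}

Here is an informal explanation of these results. Let~$t(r)$ be the normalized flux of~$-\nabla u$ through the sphere of radius~$r$ around a small positive charge. To first order,~$rt'(r)$ equals~$t^p$ times the mean of~$\Phi$. If the mean vanishes, the nonlinearity still deforms the field, and the deformation feeds back into the flux at the order~$t^{2p-1}$. This term is not summable over the scales either, so everything depends on its sign. We show that the sign is always favorable, because the spectral gap~$d-1$ of the sphere exceeds~$p(d-2)$. A related formal computation underlies Wolf's analysis~\cite{Wolf} of the stochastic anisotropic KPZ equation, see also~\cite{CET}.

The main task is to pass from one charge to an arbitrary distribution of charges in a nonlinear equation. We do this by an explicit formula for barriers. Theorem~\ref{OldTheorem} is not used. However, the control of errors by increments of a power of the local mass comes from~\cite{Sto1,Sto2}, and a normalization centered at the sources, similar to the one in Proposition~\ref{Superposition}, appears in~\cite[Section 2]{LZ2}.

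Section~\ref{S2} proves the necessity of~\eqref{Cancellation}. Section~\ref{S3} treats a single charge, collects estimates for local masses, and states Theorem~\ref{BarrierTheorem} on barriers. That theorem is proved in Section~\ref{S4}. In Section~\ref{S5} we pass to the limit and finish the proofs.

\section{Necessity}\label{S2}
Fix a smooth non-increasing function~$h$ that equals~$1$ on~$(-\infty,1]$ and~$0$ on~$[2,\infty)$. Given a potential~$w$, put~$\eta_k=h(w/k)$. We recall the standard bound
\begin{equation}\label{Energy}
\int\limits_{\Omega\cap\{w<k\}}|\nabla w|^2\lesssim k,\quad k\geq1,\qquad\text{whence}\qquad\int\limits_\Omega|\nabla\eta_k|^2\lesssim\frac1k.
\end{equation}
The next two lemmas are standard in nature and will also be used for sufficiency.

\begin{Le}\label{Mollify}
Let~$w=\Gamma*\lambda$ and~$|\mu|\leq\lambda$. Then~$\nabla\Gamma*\mu*\varrho_n\to\nabla\Gamma*\mu$ in~$L_2(\Omega\cap\{w<k\})$ for every~$k$. In particular, for~$w$-admissible~$\psi$,
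\begin{equation}\label{Pairing}
\int\limits_\Omega\scalprod{\nabla\Gamma*\mu}{\nabla\psi}=\lim_{n\to\infty}\int\limits_\Omega\psi\,(\mu*\varrho_n).
\end{equation}
\end{Le}
\begin{proof}
We may assume~$\mu\geq0$. Let~$g=\min(\Gamma*\mu,k)$ and~$g_n=\min(\Gamma*\mu*\varrho_n,k)$. These functions are superharmonic,~$g_n\leq g$, and~$g_n\to g$ weakly in~$H^1_{\rm loc}$. Let~$\varphi\geq0$ be a test function equal to one on~$\Omega$. We have
$$\int\scalprod{\nabla g_n}{\nabla(\varphi(g-g_n))}\geq0,\qquad\int\scalprod{\nabla g}{\nabla(\varphi(g-g_n))}\to0.$$
Subtracting, we get~$\int\varphi|\nabla(g-g_n)|^2\to0$. On~$\Omega\cap\{w<k\}$ the truncations are inactive.
\end{proof}

\begin{Le}\label{Comparison}
Let~$w$ be a potential, possibly zero. Let~$u_1,u_2\in W^{1,1}(\Omega)$ have gradients in~$L_2(\Omega\cap\{w<k\})$ for all~$k$, and let one of the two gradients be bounded. Assume that~$y=(u_1-u_2)_+$ is bounded,~$\eta_ky\in H_0^1(\Omega)$ for all~$k$, and
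$$\int\limits_\Omega\scalprod{\nabla(u_1-u_2)}{\nabla\psi}\leq\int\limits_\Omega\big(\Phi(\nabla u_1)-\Phi(\nabla u_2)\big)\psi$$
for all~$w$-admissible~$\psi\geq0$. Then~$u_1\leq u_2$.
\end{Le}
\begin{proof}
By~\eqref{Lip}, $|\Phi(\nabla u_1)-\Phi(\nabla u_2)|\leq N(|\nabla y|+|\nabla y|^2)$ on~$\{y>0\}$ for some~$N>0$. Put~$Y=e^{Ny}-1$ and~$Y_l=(Y-l)_+$,~$l\geq0$. Take~$\psi=N\eta_k^2Y_le^{Ny}$. The quadratic terms cancel, and we obtain
$$\int\scalprod{\nabla Y_l}{\nabla(\eta_k^2Y_l)}\leq N\int\eta_k^2Y_l|\nabla Y_l|.$$
Hence~$\|\eta_k\nabla Y_l\|_{L_2}\leq2\|Y_l\nabla\eta_k\|_{L_2}+N\|Y_l\|_{L_2(E_l)}$, where~$E_l=\{Y>l,\ \nabla Y\neq0\}$. Letting~$k\to\infty$ and using~\eqref{Energy}, we see that~$Y_l\in H_0^1(\Omega)$ and
$$\|\nabla Y_l\|_{L_2}\leq N\|Y_l\|_{L_2(E_l)}\lesssim|E_l|^{\frac1{2d}}\|\nabla Y_l\|_{L_2}$$
by the H\"older and Sobolev inequalities. If~$Y\not\equiv0$, then~$|E_l|\to0$ as~$l\uparrow\|Y\|_{L_\infty}$. So~$Y_l=0$ for some~$l<\|Y\|_{L_\infty}$, which is absurd.
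\end{proof}

We use polar coordinates~$x=r\omega$ and the notation
$$D=r\partial_r,\qquad Pg=(2-d)g\,\omega+\nabla_Sg,\qquad F(\omega)=\Phi(-\omega),$$
where~$\nabla_S$ and~$\Delta_S$ are the spherical gradient and Laplacian. For functions~$\theta(r)$ and~$G(r,\omega)$, let~$U=\int_r^L\theta(\rho)\rho^{1-d}\,d\rho+r^{2-d}G$. Away from the origin,
\begin{equation}\label{Polar}
\begin{aligned}
\nabla U&=r^{1-d}\big(-\theta\omega+PG+\omega\,DG\big),\\
-\Delta U&=r^{-d}\big(D\theta-\Delta_SG-D^2G+(d-2)DG\big).
\end{aligned}
\end{equation}
Let~$\bar F$ be the mean of~$F$, and let~$g_1\in C^2(S^{d-1})$ be the solution with zero mean of
\begin{equation}\label{g1}
-\Delta_Sg_1=F-\bar F.
\end{equation}

Assume that~\eqref{Cancellation} fails. The substitution~$u\mapsto-u$ replaces~$\Phi(\xi)$ with~$-\Phi(-\xi)$, so we may suppose~$\bar F>0$. It suffices to prove the last assertion of Theorem~\ref{MainTheorem}.

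Let~$t_0>0$ be small and let~$0<r_1<r_0\leq1$. Define~$t(r)$ by
$$Dt=\tfrac12\bar F\,t^p(1-t/t_0),\qquad t(r_0)=t_0/2.$$
This function increases from~$0$ to~$t_0$, and~$|D^2t|\lesssim t^aDt$. Let~$U$ be as above with
$$\theta=\big(1-h(2r/r_1)\big)t,\qquad G=\big(1-h(2r/r_1)\big)t^pg_1.$$
For~$r>r_1$, formulas~\eqref{Polar} and~\eqref{Lip} give~$\nabla U=tr^{1-d}(-\omega+O(t^a))$ and
$$r^d\big(-\Delta U-\Phi(\nabla U)\big)=Dt-\bar Ft^p+O(t^{p+a})\leq0,$$
provided~$t_0$ is small. For~$r\leq r_1$ we have~$|\Delta U|+|\Phi(\nabla U)|\lesssim t(r_1)r_1^{-d}$. Therefore, the positive part of~$-\Delta U-\Phi(\nabla U)$ has~$L_1$-norm~$O(t(r_1))$, which tends to zero with~$r_1$. Since~$r^{2-d}\lesssim1+\gamma(r)$ for~$r\leq L$, we also have, for small~$t_0$ and uniformly in~$r_0$ and~$r_1$,
\begin{equation}\label{Ubounds}
U\lesssim1+\gamma(r)\quad(r\leq L),\qquad U\geq\frac{t_0}4\gamma(r)-C\quad(r_0\leq r\leq L).
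\end{equation}

Let~$\{x_j\}$ be dense in a ball~$B$ whose closure lies in~$\Omega$. Let~$U_j$ be the function~$U$ centered at~$x_j$ with~$r_0=2^{-j}$. Choose~$r_1$ so small that~$f_j=(-\Delta U_j-\Phi(\nabla U_j))_+$ has~$L_1$-norm at most~$2^{-j}\eps$, and put~$f=\sum_jf_j$.

Suppose~$u$ is a solution with the datum~$f$ that is bounded from below. By~\eqref{Weak} and~\eqref{Pairing}, $\int\scalprod{\nabla u}{\nabla\psi}=\int(\Phi(\nabla u)+f)\psi$ for admissible~$\psi$. By~\eqref{Ubounds}, there is a constant~$C_*$ such that all the functions~$(U_j-C_*-u)_+$ have compact support in~$\Omega$. Lemma~\ref{Comparison} yields~$u\geq U_j-C_*$ for all~$j$. For almost every~$x\in B$ we have~$|x-x_j|\geq2^{-j}$ for all but finitely many~$j$, while~$\liminf_j|x-x_j|=0$. So~\eqref{Ubounds} gives~$u=+\infty$ a.e. in~$B$. This contradiction proves necessity.

\section{Preliminary estimates}\label{S3}
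In this section and the next one,~$\Phi\not\equiv0$ satisfies~\eqref{Cancellation}. The following lemma expresses the absorption effect for a single charge.

\begin{Le}\label{Cell}
There are~$s_0\in(0,1)$ and~$g_2\in C^{1,1/2}\cap W^{2,2}(S^{d-1})$ with bounded~$\Delta_Sg_2$ such that the functions
$$G_s=sg_1+s^2g_2,\qquad V_s=-\omega+PG_s,\qquad Q_s=-\Delta_SG_s-s\,\Phi(V_s)$$
satisfy
\begin{equation}\label{Qbounds}
c_0s^2\leq Q_s(\omega)\leq C_0s^2,\qquad0<s\leq s_0,
\end{equation}
with positive constants~$c_0$ and~$C_0$.
\end{Le}
\begin{proof}
Put~$X_s=s^{-1}\big(\Phi(-\omega+sPg_1)-\Phi(-\omega)\big)$. These functions are uniformly bounded. The function~$\Phi$ is differentiable at~$-\omega$ for almost every~$\omega$, with the gradient~$-pF\omega-\nabla_SF$. Therefore, as~$s\to0$,
$$X_s\to X_0=p(d-2)Fg_1-\scalprod{\nabla_SF}{\nabla_Sg_1}\qquad\text{a.e.}$$
We use~\eqref{g1} with~$\bar F=0$. Since the first non-zero eigenvalue of~$-\Delta_S$ is~$d-1$,
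\begin{equation}\label{Gap}
\int X_0\,d\sigma=p(d-2)\int Fg_1\,d\sigma-\int F^2\,d\sigma\leq-\frac1{(d-1)^2}\int F^2\,d\sigma<0.
\end{equation}
By dominated convergence, the bounded function~$H=\sup_{0<s\leq s_1}X_s$ has negative mean~$-2c_0$ for some small~$s_1$. Solve~$-\Delta_Sg_2=H+2c_0$. The regularity of~$g_2$ follows from the~$W^{2,q}$ estimates. Finally,~\eqref{Lip} gives
$$Q_s=s^2(H-X_s+2c_0)+O(s^3),\qquad s\leq s_1,$$
which implies~\eqref{Qbounds}.
\end{proof}

Let~$\nu\neq0$ be a non-negative measure with bounded and compactly supported density. For~$y,z\in\R^d$ and~$r>0$, put
$$\tau_r(y,z)=\frac{\sqrt{|y-z|}}{\sqrt r+\sqrt{|y-z|}},\qquad\chi_r(y,z)=\Big(1+\sqrt{|y-z|/r}\Big)^{-2(d-1)}.$$
The function~$\tau_r$ is a metric. We have
\begin{equation}\label{Chi}
\chi_r(y,z')\geq\chi_r(y,z)\chi_r(z,z'),\qquad D\chi_r=(d-1)\tau_r\chi_r,\qquad|D\tau_r|\leq\tau_r,
\end{equation}
and~$\chi_r\asymp(1+|y-z|/r)^{1-d}$, the upper bound holding with constant one. Define the local mass~$m$ and two related quantities:
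\begin{equation}
m(y,r)=\int\chi_r(y,z)\,d\nu(z),\qquad\kappa=D(m^a),\qquad J(y,r)=\int\limits_0^rm(y,\rho)^{2a}\,\frac{d\rho}\rho.
\end{equation}
The function~$m$ increases with~$r$, and~$m=O(r^{d-1})$ since the density is bounded. By~\eqref{Chi},
\begin{equation}\label{Kappa}
\kappa(y,r)=m(y,r)^{a-1}\int\tau_r\chi_r(y,z)\,d\nu(z),\qquad|D\kappa|\lesssim\kappa\leq m^a.
\end{equation}
If~$|y-z|\leq r$, then~$\chi_r(y,\cdot)\asymp\chi_r(z,\cdot)$. The triangle inequality for~$\tau_r$ then gives
\begin{equation}\label{Neighbors}
m(z,r)\asymp m(y,r),\qquad\kappa(z,r)\lesssim\kappa(y,r)+\tau_r(y,z)\,m(y,r)^a.
\end{equation}

Once a point~$x$ is fixed, we will write
\begin{gather*}
r_y=|x-y|,\qquad\omega_y=\frac{x-y}{r_y},\qquad k_y=r_y^{1-d},\qquad\Lambda=\int k_y\,d\nu(y),\\
\delta(y,z)=\Big(\frac{|y-z|}{r_y+r_z}\Big)^{1/2},\qquad\Theta_y=\int\delta(y,z)\,k_z\,d\nu(z).
\end{gather*}
The quantity~$\Theta_y$ measures how far~$\nu$ is, as seen from~$x$, from a point mass at~$y$.

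\begin{Le}\label{Pairs}
For every~$x$,
\begin{equation}
\Lambda^{a-1}\int\Theta_yk_y\,d\nu(y)\lesssim\int\kappa(y,r_y)\,r_y^{-d}\,d\nu(y).
\end{equation}
\end{Le}
\begin{proof}
Since~$r_z\leq r_y+|y-z|$, we have
\begin{equation}\label{Lower}
k_y\chi_{r_y}(y,z)\leq k_z,\qquad\text{so}\qquad k_y\,m(y,r_y)\leq\Lambda.
\end{equation}
The integral on the left hand side is the symmetric double integral of~$\delta(y,z)k_yk_z$. At the cost of a factor of two, we restrict it to the set~$r_y\leq r_z$. There~$3r_z\geq r_y+|y-z|$, so~$\delta(y,z)k_z\lesssim k_y\tau_{r_y}\chi_{r_y}(y,z)$. As~$a\leq1$, we may replace~$\Lambda^{a-1}$ with~$(k_ym(y,r_y))^{a-1}$. It remains to use~\eqref{Kappa} and~$k_y^p=r_y^{-d}$.
\end{proof}

The right hand side in Lemma~\ref{Pairs} is a superposition of radial functions, and~$\kappa$ is the logarithmic derivative in~$r$ of a bounded function. By~\eqref{Polar}, an error of this kind can be compensated by a small change of the flux of each charge. This leads to the following theorem.

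\begin{Th}\label{BarrierTheorem}
For every~$\eps\in(0,1/10]$ there are~$b,\delta_0>0$, depending only on~$\eps$,~$d$, and~$\Phi$, with the following property. Let~$f\geq0$ be bounded and supported in~$\Omega_1$, with~$0<\|f\|_{L_1}\leq M$. Put~$d\nu=\varsigma^{-1}f\,dx$ and~$w=\Gamma*f$. Let~$R\in(0,1]$ be such that~$m(y,R)^a\leq\delta_0$ for all~$y\in\R^d$.
\begin{enumerate}
\item[1)] There is a Lipschitz function~$W^+$ with~$-\Delta W^+-\Phi(\nabla W^+)\geq f$ such that, in~$\Omega$,
\begin{equation}\label{UpperBarrier}
0\leq W^+(x)\leq C+4\eps w(x)+\int\int\limits_{|x-y|}^Le^{-bJ(y,\rho)}\rho^{1-d}\,d\rho\,d\nu(y).
\end{equation}
\item[2)] If, in addition,~$J(y,R)\leq\delta_0$ on~$\supp f$ and~$\dist(\supp f,\R^d\setminus\Omega)>R$, there is a Lipschitz function~$W^-$ with~$-\Delta W^--\Phi(\nabla W^-)\leq f$ that is negative near~$\partial\Omega$ and satisfies~$W^-\geq(1-4\eps)w-C$ in~$\Omega$.
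\end{enumerate}
The constant~$C$ depends only on~$\eps$,~$R$,~$M$,~$\Phi$, and~$\Omega$.
\end{Th}

\section{Sufficiency: proof of Theorem~\ref{BarrierTheorem}}\label{S4}
We give each charge~$y\in\supp\nu$ its own flux~$\theta(y,r)$ at each scale~$r\in(0,R]$. The function~$\theta$ is measurable in~$y$ and of class~$C^2$ in~$r$. We assume that
\begin{equation}\label{Hyp}
\eps\leq\theta\leq3,\qquad\theta(y,0+)=1,\qquad|D\theta|+|D^2\theta|\leq C_d\,e,
\end{equation}
where~$C_d$ is a dimensional constant and
\begin{equation}\label{edef}
e(y,r)=A\kappa(y,r)+B\,m(y,r)^{2a}+\ell(r).
\end{equation}
Here~$A,B\geq0$ are constants and~$\ell\geq0$ is a function with~$\ell(r)=O(r)$ at zero. We require that, for~$r\leq R$,
\begin{equation}\label{Small}
Am^a\leq1,\qquad Bm^{2a}\leq1,\qquad\ell\leq1,\qquad(3m)^a\leq s_0.
\end{equation}
Define the weighted local mass and its power by
$$t(y,r)=\int\theta(z,r)\chi_r(y,z)\,d\nu(z),\qquad s=t^a.$$
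Let~$\zeta(r)=h(2r/R)$. Our barriers are built from~$W=\int W_y\,d\nu(y)$, where
\begin{equation}\label{Ansatz}
W_y(x)=\int\limits_{r_y}^\infty\zeta(\rho)\theta(y,\rho)\rho^{1-d}\,d\rho+\zeta(r_y)\,r_y^{2-d}\,\theta(y,r_y)\,G_{s(y,r_y)}(\omega_y).
\end{equation}
In other words, the field of each charge is deformed according to the total charge around it at the given scale.

In this section the implicit constants may depend on~$\eps$,~$d$, and~$\Phi$. We write~$C_R$ for constants that may also depend on~$R$ and~$M$. None of them depends on~$A$,~$B$, or~$\ell$.

\begin{St}\label{Superposition}
Under~\eqref{Hyp} and~\eqref{Small}, we have~$|\nabla W|\lesssim\Lambda$ and
\begin{multline}\label{MainFormula}
-\Delta W-\Phi(\nabla W)=f+\int\limits_{r_y<R/2}\Big(D\theta+\theta\,Q_s(\omega_y)+O(\kappa+m^ae)\Big)\frac{d\nu(y)}{r_y^d}\\+O\big(C_R(1+\Lambda)\big),
\end{multline}
where the functions under the integral are evaluated at~$(y,r_y)$.
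\end{St}
\begin{proof}
Put~$\mathcal E=\kappa+m^ae$. Note that~$\mathcal E\lesssim1$ and~$t\asymp m$.

\emph{Step 1: differentiation.} We claim that~$e(z,r)\lesssim e(y,r)+\tau_r(y,z)$ for all~$y$ and~$z$. For~$|y-z|\leq r$ this follows from~\eqref{Neighbors} and~\eqref{Small}. Otherwise~$e\lesssim1\lesssim\tau_r$. Hence, by~\eqref{Chi} and~\eqref{Hyp},
\begin{equation}\label{Dt}
|Dt|+|D^2t|\lesssim\int\tau_r\chi_r\,d\nu+me\lesssim m.
\end{equation}
So~$|Ds|+|D^2s|\lesssim\mathcal E$, and
$$|D(\theta G_s)|+|D^2(\theta G_s)|\lesssim\mathcal E.$$
Call a point~$y$ near if~$r_y<R/2$, and far otherwise. For near points,~\eqref{Polar} gives
\begin{equation}\label{Kernels}
\nabla W_y=k_y\big(\theta V_s(\omega_y)+O(\mathcal E)\big),\qquad-\Delta W_y=r_y^{-d}\big(D\theta-\theta\Delta_SG_s(\omega_y)+O(\mathcal E)\big).
\end{equation}
For far points,~$|\nabla W_y|\lesssim k_y\leq C_R$ and~$|\Delta W_y|\leq C_R$. Because the density of~$\nu$ is bounded,~$s$ and~$e$ are~$O(r)$ as~$r\to0$, uniformly in~$y$. So both expressions in~\eqref{Kernels} are uniformly locally summable, and the only further term in the distribution~$-\Delta W_y$ is~$\varsigma\delta_y$. Integrating in~$y$, we get~$|\nabla W|\lesssim\Lambda$ and
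\begin{equation}\label{Laplace}
-\Delta W=f+\int\limits_{r_y<R/2}\big(D\theta-\theta\Delta_SG_s(\omega_y)+O(\mathcal E)\big)\frac{d\nu(y)}{r_y^d}+O(C_R).
\end{equation}

\emph{Step 2: comparison of two charges.} Fix~$x$. Let~$\theta_y,m_y,t_y,s_y$ be the values of the corresponding functions at~$(y,\min(r_y,R))$, and put~$v_y=V_{s_y}(\omega_y)$. We claim that for near~$y$ and all~$z\in\supp\nu$,
\begin{equation}\label{Two}
|k_z-k_y\chi|+|\theta_zk_z-\theta(z,r_y)k_y\chi|+k_z|v_z-v_y|\lesssim\delta(y,z)\,k_z,
\end{equation}
where~$\chi=\chi_{r_y}(y,z)$. If~$|y-z|>r_y/2$, then~$\delta\gtrsim1$, and each term is~$O(k_z)$ by~\eqref{Lower}.

Let~$|y-z|\leq r_y/2$. Then~$r_z<R$,~$r_z/r_y=1+O(\delta^2)$, and~$\chi=1+O(\delta)$. Together with~$|D\theta|\lesssim1$, this settles the first two terms. By~\eqref{Chi},~$t(z,r_y)/t(y,r_y)$ lies between~$\chi$ and~$1/\chi$. By~\eqref{Dt},~$t(z,r_z)/t(z,r_y)=1+O(\delta)$. Thus~$|s_z-s_y|\lesssim\delta$. Also~$|\omega_z-\omega_y|\lesssim\delta^2$. Since~$V_s(\omega)$ is Lipschitz in~$s$ and~$\frac12$-H\"older in~$\omega$, the claim follows.

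Put
$$\Lambda_\theta=\int\theta_zk_z\,d\nu(z)\asymp\Lambda,\qquad\bar v=\frac1{\Lambda_\theta}\int v_z\,\theta_zk_z\,d\nu(z).$$
Integration of~\eqref{Two} in~$z$ gives, for near~$y$,
\begin{equation}\label{Averaged}
|\Lambda-k_ym_y|+|\Lambda_\theta-k_yt_y|+\Lambda|\bar v-v_y|\lesssim\Theta_y.
\end{equation}

\emph{Step 3: the nonlinear term.} We will use the inequality~$|X^a-Y^a|\leq X^{a-1}|X-Y|$, valid for~$X>0$ and~$Y\geq0$. By~\eqref{Kernels},
$$|\nabla W-\Lambda_\theta\bar v|\lesssim\int\limits_{r_y<R/2}k_y\mathcal E\,d\nu(y)+C_R.$$
By~\eqref{Averaged},~$\Lambda^a\lesssim r_y^{-1}+\Lambda^{a-1}\Theta_y$ for near~$y$. Therefore,~\eqref{Lip} yields
\begin{equation}\label{FirstError}
|\Phi(\nabla W)-\Phi(\Lambda_\theta\bar v)|\lesssim\int\limits_{r_y<R/2}\mathcal E\,\frac{d\nu(y)}{r_y^d}+\Lambda^{a-1}\int\Theta_yk_y\,d\nu(y)+C_R\Lambda^a.
\end{equation}
Next, homogeneity allows us to distribute the main term among the charges:
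\begin{equation}\label{Distribute}
\Phi(\Lambda_\theta\bar v)=\int\Lambda_\theta^a\,\Phi(\bar v)\,\theta_yk_y\,d\nu(y).
\end{equation}
The far points contribute~$O(C_R\Lambda^a)$ to this integral. For near points,~\eqref{Averaged} and the identity~$(k_yt_y)^a=s_y/r_y$ give
$$\Lambda_\theta^a\,\Phi(\bar v)=r_y^{-1}s_y\Phi(v_y)+O(\Lambda^{a-1}\Theta_y).$$
We insert this into~\eqref{Distribute}, combine with~\eqref{FirstError}, and apply Lemma~\ref{Pairs}. The far points contribute~$O(C_R)$ to the right hand side of that lemma. Since~$\Lambda^a\leq1+\Lambda$, we arrive at
$$\Phi(\nabla W)=\int\limits_{r_y<R/2}\big(\theta s\,\Phi(V_s(\omega_y))+O(\mathcal E)\big)\frac{d\nu(y)}{r_y^d}+O\big(C_R(1+\Lambda)\big).$$
Subtracting this from~\eqref{Laplace}, we obtain~\eqref{MainFormula}.
\end{proof}

To deal with the last term in~\eqref{MainFormula}, we add a steep linear function. Since~$\Phi$ changes sign, there are unit vectors~$\xi^\pm$ with~$\pm\Phi(\xi^\pm)<0$. For a unit vector~$\xi$,~$K>0$, and~$X\in\R^d$,
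\begin{equation}\label{Tilt}
|\Phi(K\xi+X)-\Phi(X)-K^p\Phi(\xi)|\lesssim K^a|X|.
\end{equation}
Indeed,~\eqref{Lip} bounds the left hand side by a multiple of~$K^a|X|$ if~$|X|\leq K$, and by a multiple of~$K|X|^a\leq K^a|X|$ otherwise.

\begin{proof}[Proof of Theorem~\ref{BarrierTheorem}]
Let~$C_1$ be the constant in the term~$O(\kappa+m^ae)$ of~\eqref{MainFormula}. Put
$$A=4C_1,\qquad b=\tfrac12c_0\eps^{1+2a},\qquad b'=2C_0.$$
For a radius~$r_*$ to be chosen, let~$\vartheta(r)=\eps r/(r+r_*)$ and~$\ell=D\vartheta$. Then~$|D^2\vartheta|\leq\ell$, and~$\ell(r)\geq\eps r/(4r_*)$ for~$r\leq r_*$. The two fluxes are
\begin{equation}\label{Fluxes}
\theta^+=\eps+Am^a+\vartheta+(1-\eps)e^{-bJ},\qquad\theta^-=1-Am^a-\vartheta-b'J.
\end{equation}
We take~$\delta_0$ so small that~$A\delta_0\leq\eps$ and~$b'\delta_0\leq\eps$, and that~\eqref{Small} holds with~$B=b$ and with~$B=b'$. Then~\eqref{Hyp} follows from~\eqref{Kappa}, with~$B=b$ for~$\theta^+$ and~$B=b'$ for~$\theta^-$. Also~$C_1m^a\leq1/4$.

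Let~$I^\pm$ be the expression in the large parentheses in~\eqref{MainFormula}. For~$\theta^+$ we have~$t\geq\eps m$, so~$\theta Q_s\geq2bm^{2a}$ by~\eqref{Qbounds}. Hence
$$I^+\geq A\kappa+\ell-bm^{2a}+2bm^{2a}-C_1\kappa-\tfrac14\big(A\kappa+bm^{2a}+\ell\big)\geq\tfrac34\ell.$$
For~$\theta^-$ we have~$t\leq m$, so~$\theta Q_s\leq\frac12b'm^{2a}$. Hence
$$I^-\leq-A\kappa-\ell-b'm^{2a}+\tfrac12b'm^{2a}+C_1\kappa+\tfrac14\big(A\kappa+b'm^{2a}+\ell\big)\leq-\tfrac34\ell.$$
Let~$W^\pm$ be the function~$W$ built from~$\theta^\pm$, plus~$K\scalprod{\xi^\pm}{x}$, plus a constant. If~$K^a\geq C_R$, then~\eqref{MainFormula} and~\eqref{Tilt} give
\begin{multline}\label{Almost}
\pm\big(-\Delta W^\pm-\Phi(\nabla W^\pm)-f\big)\\ \geq\frac34\int\limits_{r_y<R/2}\ell(r_y)\frac{d\nu(y)}{r_y^d}+K^p|\Phi(\xi^\pm)|-C_2K^a(1+\Lambda),
\end{multline}
where~$C_2$ depends only on~$\eps$,~$d$, and~$\Phi$.

Choose~$r_*=\beta K^{-a}$ with~$\beta=\eps/(8C_2)$, and take~$K$ so large that~$r_*<R/2$. If~$r_y<r_*$, then
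$$C_2K^ak_y=C_2\beta\frac{r_y}{r_*}\,r_y^{-d}\leq\tfrac12\ell(r_y)\,r_y^{-d}.$$
So this part of~$\Lambda$ is absorbed by the integral in~\eqref{Almost}. The remaining part satisfies
$$C_2K^a\int\limits_{r_y\geq r_*}k_y\,d\nu(y)\lesssim K^ar_*^{1-d}\,m(x,r_*)\leq K^p(\delta_0/\beta)^{d-1}.$$
It is at most~$\frac12K^p|\Phi(\xi^\pm)|$ if~$\delta_0$ is small, independently of~$K$. Finally,~$C_2K^a\leq\frac12K^p|\Phi(\xi^\pm)|$ for large~$K$. Thus the right hand side of~\eqref{Almost} is non-negative for a value of~$K$ that depends only on~$\eps$,~$R$,~$M$,~$d$, and~$\Phi$. The functions~$W^\pm$ are Lipschitz because~$\Lambda$ is bounded.

It remains to estimate their size. Let~$r_y\leq L$. The absolute value of the second term in~\eqref{Ansatz} is~$O(\delta_0(1+\gamma(r_y)))$, so it is at most~$\eps(1+\gamma(r_y))$ for small~$\delta_0$. Since~$\eps\leq\theta^+\leq3\eps+e^{-bJ}$, the kernel built from~$\theta^+$ satisfies
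$$-C\leq W_y\leq C+\int\limits_{r_y}^L\big(4\eps+e^{-bJ(y,\rho)}\big)\rho^{1-d}\,d\rho.$$
This gives~\eqref{UpperBarrier} after a choice of the additive constant. Since~$\theta^-\geq1-3\eps$, the kernel built from~$\theta^-$ satisfies~$W_y\geq(1-4\eps)\gamma(r_y)-C$. It vanishes for~$r_y\geq R$, so in the second case~$W=0$ near~$\partial\Omega$. We choose the additive constant to make~$W^-$ negative there.
\end{proof}

\section{End of proof and concluding remarks}\label{S5}
The passage to the limit uses the exponential test functions of Boccardo, Murat, and Puel~\cite{BMP}.

\begin{Le}\label{Compactness}
Let~$\mu$ be a finite signed measure on~$\Omega$ without atoms and let~$w=\Gamma*|\mu|$. Let~$u_n\in H_0^1\cap L_\infty(\Omega)$ be weak solutions with data~$\mu*\varrho_n$ such that~$|u_n|\leq C(1+w)$. Then a subsequence converges a.e. and in~$W_0^{1,q}(\Omega)$ for all~$q<p$. The limit~$u$ has gradient in~$L_2(\Omega\cap\{w<k\})$ for all~$k$ and satisfies~\eqref{Weak} with~$v=u-\Gamma*\mu$.
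\end{Le}
\begin{proof}
On the set~$\{\eta_k\neq0\}$ we have~$|u_n|\lesssim k$ for~$k\geq1$.

Let~$d\geq3$, so that~$p<2$. Test the equation with~$\eta_k^2u_n$. By Young's inequality,
\begin{equation}\label{Cacc}
\int\eta_k^2|\nabla u_n|^2\lesssim k^2\int|\nabla\eta_k|^2+k\|\mu\|+\int\eta_k^2|u_n|^{\frac2{2-p}}\lesssim k.
\end{equation}
Here we used~\eqref{Energy}, the bound~$|\Omega\cap\{w>k\}|\lesssim k^{-d/(d-2)}$, and the identity~$\frac2{2-p}=\frac d{d-2}+1$. Thus
$$|\{|\nabla u_n|>T\}|\lesssim kT^{-2}+k^{-d/(d-2)}.$$
The choice~$k=T^{(d-2)/(d-1)}$ shows that~$\nabla u_n$ is bounded in~$L_{p,\infty}$.

Let~$d=2$. Test with~$\eta_k^2\sinh(Nu_n)$, where~$N$ is large compared with the maximum of~$|\Phi|$ on the sphere. The nonlinear term is absorbed, and we get~$\int\eta_k^2|\nabla u_n|^2\leq e^{Ck}$. Since~$\mu$ has no atoms, it has arbitrarily small mass on small balls. So~$e^{N'w}\in L_1(\Omega)$ for every~$N'$ by Jensen's inequality, as in~\cite{BM}. H\"older's inequality on the sets~$\{k-1\leq w<k\}$ now bounds~$\nabla u_n$ in~$L_q$ for all~$q<2$.

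In both cases we may assume that~$u_n\to u$ a.e. and weakly in~$W_0^{1,q}$, and that~$\eta_ku_n\to\eta_ku$ weakly in~$H_0^1$ for each~$k$. Fix~$k$ and put~$\psi_n=\eta_k^2\sinh(N(u_n-u))$. These functions are uniformly bounded and tend to zero a.e. and weakly in~$H_0^1$. They vanish on~$\{w\geq2k\}$. We have
\begin{equation}\label{Approx}
\int\scalprod{\nabla u_n-\nabla\Gamma*\mu*\varrho_n}{\nabla\psi}=\int\Phi(\nabla u_n)\,\psi
\end{equation}
for bounded~$\psi\in H^1_0$. Taking~$\psi=\psi_n$ and using Lemma~\ref{Mollify}, we get
$$\int\scalprod{\nabla(u_n-u)}{\nabla\psi_n}=\int\Phi(\nabla u_n)\psi_n+o(1).$$
Since~$|\Phi(\nabla u_n)|\leq C_\Phi(1+|\nabla u|^2+|\nabla(u_n-u)|^2)$, dominated convergence gives
$$(N-C_\Phi)\int\eta_k^2\cosh(N(u_n-u))\,|\nabla(u_n-u)|^2\leq o(1).$$
We take~$N>C_\Phi$ and conclude that~$\nabla u_n\to\nabla u$ in~$L_2(\Omega\cap\{w<k\})$. Convergence in~$W_0^{1,q}$ follows from Vitali's theorem, and~\eqref{Weak} is the limit of~\eqref{Approx}.
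\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Necessity was proved in Section~\ref{S2}. Assume~\eqref{Cancellation}. The case~$\Phi\equiv0$ is classical, so let~$\Phi\not\equiv0$.

First, for a bounded datum~$f$ there is a weak solution in~$H_0^1\cap L_\infty$. This is the argument of~\cite{BMP}. Truncate~$\Phi$ at the levels~$\pm j$, where~$j\geq\|f\|_{L_\infty}$. The truncated problem has a bounded solution by Schauder's theorem. For large~$K$, the affine functions with gradients~$K\xi^\pm$ are a supersolution and a subsolution. Lemma~\ref{Comparison} with~$w=0$ applies to the truncations as well, so the solutions are bounded uniformly in~$j$. The two tests with~$\sinh$ from the previous proof, with~$\eta_k=1$, use only the quadratic growth of the nonlinearity. They give a subsequence converging in~$H_0^1$ to a solution.

Now let~$\mu\neq0$ be a finite signed measure without atoms, and let~$u_n$ be bounded weak solutions with data~$\mu*\varrho_n$. Let~$m$ be the local mass of~$\varsigma^{-1}|\mu|$. Then~$\sup_ym(y,R)\to0$ as~$R\to0$, and mollification does not increase this supremum. So Theorem~\ref{BarrierTheorem} applies to all the functions~$|\mu|*\varrho_n$ with the same~$R$, say for~$\eps=1/10$. By Lemma~\ref{Comparison},
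$$u_n\leq C+2\,\Gamma*|\mu|*\varrho_n\leq C+2\,\Gamma*|\mu|.$$
The function~$-\Phi(-\xi)$ also satisfies~\eqref{Cancellation}, so~$-u_n$ obeys the same bound. Hence Lemma~\ref{Compactness} applies.

If~$\mu=f\in L_1$, then~$\Gamma*|f|$ is tame. Therefore~$u-\Gamma*f$ is tame for the limit~$u$, and~$u$ is a solution. If~$f$ has constant sign, comparison with zero shows that~$u_n$ and~$u$ have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MeasureTheorem}]
Let~$\mu\neq0$. Existence and precompactness of the~$u_n$ have just been proved. Let~$u$ be a limit point and let~$w=\Gamma*\mu$. Define~$m$ and~$J$ by the measure~$\nu=\varsigma^{-1}\mu$, and define~$m_n$ and~$J_n$ by~$\nu*\varrho_n$. We have
$$\mu(B_r(y))\lesssim m(y,r)\lesssim\sum_{j\geq0}2^{-j(d-1)}\mu(B_{2^jr}(y)).$$
Hence~$Z=\{y\mid J(y,1)=\infty\}$. Here one uses subadditivity of the power~$2a\leq1$ if~$d\geq3$, and Minkowski's inequality if~$d=2$.

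Let~$|y-y'|\leq1/n$. For~$r\geq1/n$ we have~$m_n(y,r)\asymp m(y',r)$ by~\eqref{Chi}. For~$r\leq1/n$,
$$m_n(y,r)\lesssim r^{d-1}\int\Big(\frac1n+|y'-z|\Big)^{1-d}d\nu(z)\lesssim(nr)^{d-1}m(y',1/n).$$
Therefore,
\begin{equation}\label{Jn}
\int\limits_{1/n}^\rho m(y',r)^{2a}\,\frac{dr}r\lesssim J_n(y,\rho)\lesssim J(y',\rho),\qquad\rho\geq2/n.
\end{equation}

Fix~$\eps$. By Lemma~\ref{Comparison},~$u_n$ is bounded by the right hand side of~\eqref{UpperBarrier} for~$f=\mu*\varrho_n$, with~$C$ independent of~$n$. Split the last integral there according to~$\mu=\mu_c+\mu_s$. The part generated by~$\mu_c$ is at most~$\Gamma*\mu_c$. The~$L_1(\Omega)$-norm of the other part is at most a constant times
$$\int\int\limits_0^Le^{-bJ_n(y,\rho)}\rho\,d\rho\,d(\mu_s*\varrho_n)(y).$$
This tends to zero by the first inequality in~\eqref{Jn} and dominated convergence. Thus
\begin{equation}\label{Above}
u\leq C+4\eps w+\Gamma*\mu_c.
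\end{equation}

By Egorov's theorem, there is a compact set~$E\subset\Omega\setminus Z$ such that~$\mu_c(\Omega\setminus E)\leq\eps$ and~$J(\cdot,R)\to0$ uniformly on~$E$ as~$R\to0$. By the second inequality in~\eqref{Jn}, the second part of Theorem~\ref{BarrierTheorem} applies to~$\mu|_E*\varrho_n$ for some fixed small~$R$ and all large~$n$. Lemma~\ref{Comparison} gives, in the limit,
\begin{equation}\label{Below}
u\geq(1-4\eps)\,\Gamma*(\mu|_E)-C\geq\Gamma*\mu_c-4\eps w-\Gamma*(\mu_c|_{\Omega\setminus E})-C.
\end{equation}
(If~$\mu(E)=0$, this follows from~$u\geq0$.) Since~$\eps$ is arbitrary,~\eqref{Above} and~\eqref{Below} show that~$u-\Gamma*\mu_c$ is tame.

It remains to check that~$\Gamma*\mu_s$ does not contribute to~\eqref{Weak}. If~$w(y)<\infty$, then~$\int_0^1\mu(B_r(y))r^{1-d}\,dr<\infty$, and this implies~$y\notin Z$. So the closed set~$\{w\leq k\}$ does not meet~$Z$. For a~$w$-admissible~$\psi$ it follows that~$\int\psi\,(\mu_s*\varrho_n)\to0$, and we conclude by~\eqref{Pairing}.
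\end{proof}

\begin{proof}[Proof of Corollary~\ref{Apriori}]
Let~$f=-\Delta u-\Phi(\nabla u)$,~$M=\|f\|_{L_1}$, and let~$w$ be the Newtonian potential of~$|f|$. If~$f=0$, then~$u=0$ by Lemma~\ref{Comparison}. The case~$\Phi\equiv0$ is classical. Otherwise, apply Proposition~\ref{Superposition} to~$|f|$ with~$R=\infty$,~$\zeta=1$,~$\eps=1/10$, and~$\theta=1+Am^a$, where~$A=4C_1$. There are no far points, so the last term in~\eqref{MainFormula} is absent. If~$M$ is small,~\eqref{Small} holds, the integrand in~\eqref{MainFormula} is non-negative, and~$0\leq W\lesssim w$. Lemma~\ref{Comparison} in a ball containing~$\supp u$, applied to~$u$ and to~$-u$, gives~$|u|\lesssim w$.

For all~$k>0$ we have~$\int_{w<k}|\nabla w|^2\leq kM$ and~$|\{w>k\}|\lesssim(M/k)^{d/(d-2)}$. So~\eqref{Cacc} now reads~$\int_{w<k}|\nabla u|^2\lesssim kM$, and
$$|\{|\nabla u|>T\}|\lesssim kMT^{-2}+(M/k)^{d/(d-2)}.$$
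The choice~$k=M^aT^{1-a}$ makes both terms equal to~$(M/T)^p$.
\end{proof}

Finally, we verify that Definition~\ref{Solution} allows no hidden sources on the set~$\{w=\infty\}$.

\begin{St}\label{PV}
If~$u$ solves~\eqref{Problem}, then~$-\Delta u=\mu+\lim_{k\to\infty}\eta_k\Phi(\nabla u)$ in the sense of distributions. In particular, the limit does not depend on the choice of~$w$ and~$h$.
\end{St}
\begin{proof}
Let~$\varphi\in C_0^\infty(\Omega)$ and take~$\psi=\eta_k\varphi$ in~\eqref{Weak}. We need to show that~$\int\varphi\scalprod{\nabla v}{\nabla\eta_k}\to0$. This integral equals
$$\int\scalprod{\nabla(\varphi v\eta_{2k})}{\nabla\eta_k}-\int v\scalprod{\nabla\varphi}{\nabla\eta_k}.$$
The second term is~$O(\int_{\Omega\cap\{w>k\}}|\nabla w|)=o(1)$.

Write~$h=h_1-h_2$ on~$[0,\infty)$, where~$h_1$ and~$h_2$ are bounded, concave, and non-decreasing. The functions~$h_i(w/k)$ are superharmonic in~$\Omega$, uniformly bounded, and tend to constants a.e. Let~$\lambda_k$ be the sum of their Riesz measures, restricted to a fixed compact neighborhood of~$\supp\varphi$ in~$\Omega$. Then~$\|\lambda_k\|\to0$, and the potentials~$\Gamma*\lambda_k$ are uniformly bounded on~$\Omega_1$ by the Riesz decomposition theorem.

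Since~$v$ is tame and potentials are superharmonic, the mollifications of~$\varphi v\eta_{2k}$ are bounded everywhere by~$\|\varphi\|_{L_\infty}(C_\eps+\Gamma*\lambda_\eps)$ on their supports. We integrate by parts with these mollifications and pass to the limit. The first term is then bounded by a constant times
$$\int(C_\eps+\Gamma*\lambda_\eps)\,d\lambda_k=C_\eps\|\lambda_k\|+\int\Gamma*\lambda_k\,d\lambda_\eps=o(1)+O(\eps).\qedhere$$
\end{proof}

\begin{Rem}
Several questions remain open. We do not prove uniqueness for unbounded data, and we do not treat measures with atoms. Theorem~\ref{MeasureTheorem} describes the limits of regularized problems; it does not exclude solutions obtained in some other way when~$\mu_s\neq0$. It would also be interesting to know whether the cancellation on hemispheres from~\cite{Sto2} governs the corresponding Neumann problem.
\end{Rem}

\end{document}
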